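\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Self-similar spreading of shear flows\\ with degenerate eddy viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time behavior of a degenerate parabolic system in $\R^d$
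that describes parallel shear flows in the turbulence models of Prandtl and
Kolmogorov. When the total energy is conserved, we prove a conjecture of Mielke:
all kinetic energy becomes turbulent, the turbulent energy approaches a
Barenblatt solution, and the velocity approaches a normalized power of that
solution. We also treat Kolmogorov's two-equation model with spatially uniform
frequency, and we derive the classical spreading and decay laws of turbulent
wakes as two-sided bounds. The results hold for data of any size, for any ratio
of the diffusivities, and for all solutions obtained by parabolic regularization.
They rest on a weighted energy estimate at the self-similar scale that requires
no pointwise upper bound on the eddy viscosity, and a lower bound only near the
origin.
\end{abstract}

\section{Introduction}\label{sec1}

This paper deals with the degenerate parabolic system
\begin{equation}\label{sys}
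  \partial_t v \,=\, \eta \div\bigl(w^\beta \nabla v\bigr)\,, \qquad
  \partial_t w \,=\, \kappa \div\bigl(w^\beta \nabla w\bigr)
  + \eta\, t^\gamma w^\beta |\nabla v|^2\,, \qquad x \in \R^d\,,\quad t > 1\,,
\end{equation}
where $d \ge 1$, $\beta,\eta,\kappa > 0$ and $\gamma \ge 0$. The scalar $v$ is the
mean velocity of a parallel flow, and $w \ge 0$ represents its turbulent energy,
which is produced by the shear and determines the viscosity. It is convenient to
prescribe the data at time $t = 1$. We always assume that
\begin{equation}\label{data}
  v_0 \in L^2(\R^d)\,, \qquad w_0 \in L^1(\R^d)\,, \qquad w_0 \ge 0\,, \qquad
  M_0 := \int w_0 \dd x > 0\,.
\end{equation}
The last condition excludes the steady states $(v_0,0)$.

For $\gamma = 0$, system \eqref{sys} was proposed by Mielke \cite{Mi} as a reduced
form of Prandtl's model ($\beta = 1/2$) and of Kolmogorov's model ($\beta = 1$). It
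conserves the momentum, when this is defined, and the total energy:
\begin{equation}\label{VE}
  V \,=\, \int v_0 \dd x\,, \qquad E \,=\, \int \Bigl(\frac12\,v_0^2 + w_0\Bigr)\dd x\,.
\end{equation}
Positive values of $\gamma$ appear when the loss term of Kolmogorov's model is
retained, see \eqref{Kolmo} below.

If $v = 0$ we are left with the porous medium equation, whose integrable solutions
approach the Barenblatt solutions \cite{FK,Va}
\begin{equation}\label{Bdef}
  \cB_E(x,t) \,=\, \Bigl(\frac{\beta\delta}{2\kappa t}\,
  \bigl(\ell_E^2\,t^{2\delta} - |x|^2\bigr)_+\Bigr)^{1/\beta}\,, \qquad
  \delta \,=\, \frac{1}{2+d\beta}\,.
\end{equation}
Here $\ell_E > 0$ is fixed by the condition $\int \cB_E \dd x = E$. To guess what
happens if $v \neq 0$, multiply $v$ and $w$ by $t^{d\delta}$ and pass to the
variables $y = x/t^\delta$, $\tau = \log t$. The system becomes
\[
  \partial_\tau v = \div\bigl(\eta w^\beta\nabla v + \delta y v\bigr)\,, \qquad
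  \partial_\tau w = \div\bigl(\kappa w^\beta\nabla w + \delta y w\bigr)
  + \eta\, e^{(\gamma-d\delta)\tau} w^\beta|\nabla v|^2\,.
\]
When $\gamma < d\delta$ the last term is formally negligible. If $w$ is replaced by
the Barenblatt profile, the first equation has a steady state, which in the
original variables reads
\begin{equation}\label{Psidef}
  \Psi_E(x,t) \,=\, \cB_E(x,t)^{\kappa/\eta}\Big/\int \cB_E(x',t)^{\kappa/\eta}\dd x'\,.
\end{equation}
Mielke conjectured that, for $\gamma = 0$, the kinetic energy is entirely converted
into turbulent energy, that $w$ behaves like $\cB_E$ with $E$ as in \eqref{VE}, and
that $v$ behaves like $V\Psi_E$. See \cite{Mi}, and \cite[Section~3]{MS} for the
formulation just given.

To our knowledge this conjecture has remained open, even for $d = 1$. The
convergence theorem in \cite{Mi} concerns positive solutions in bounded domains.
Kim and Lee \cite{KL} obtain Barenblatt asymptotics for a related system with
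equal diffusivities and no production term. Turbulent bursts without mean flow
are studied in \cite{KV,BDK}. What makes \eqref{sys} difficult is that the source
in the second equation is only known to be integrable. The viscosity may
therefore be very large on small sets, while it vanishes beyond a free boundary
whose motion can be driven by $v$ itself \cite{Mi}. In particular, one has to
exclude the possibility that kinetic energy travels to infinity with the front.

Smooth solutions of such systems can develop singularities \cite{FG}, and very
weak solutions need not be unique \cite{Mi}. We therefore specify the class we
work with. Let $\eps_n \in (0,1]$ tend to zero, and let $j_n$ be a probability
measure supported in $\{|x| \le \eps_n\}\times[0,\eps_n]$. We consider
\begin{equation}\label{reg}
\begin{split}
  &\partial_t v_n = \eta\div(a_n\nabla v_n)\,, \qquad
  \partial_t w_n = \kappa\div(a_n\nabla w_n) + f_n\,, \\
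  &\theta_n = w_n + \eps_n\,, \quad a_n = \theta_n^\beta\,, \quad
  \mu_n = \eta\,a_n|\nabla v_n|^2\,\1_{t>1}\,, \quad f_n = j_n * (t^\gamma\mu_n)\,,
\end{split}
\end{equation}
with initial data in $C_c^\infty(\R^d)$ obtained from $(v_0,w_0)$ by truncation and
mollification. We require that $w_n \ge 0$ and $v_n, w_n \in C^1([1,\infty),\cS)$,
where $\cS$ is the Schwartz space. Any distributional limit of such a sequence is
called a \emph{limit solution} of \eqref{sys}. If $j_n$ is the Dirac mass at the
origin, then $(v_n,\theta_n)$ is a positive classical solution of \eqref{sys}; this
is the approximation used in \cite{Mi} for bounded domains. Limit solutions are
weak solutions in the following sense.

\begin{prop}\label{exist}
For all data satisfying \eqref{data}, there is at least one limit solution. For
any limit solution $(v,w)$, there is an open set $P \subset \R^d\times(1,\infty)$
such that $\nabla v \in L^2_\loc(P)$, and $(v,w) = (v_0,0)$ almost everywhere
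outside $P$. If $\nabla v$ is extended by zero outside $P$, there is a finite
measure $\mu \ge \eta w^\beta|\nabla v|^2$ such that
\begin{equation}\label{weak}
  \partial_t v = \eta\div(w^\beta\nabla v)\,, \quad
  \partial_t w = \frac{\kappa}{1{+}\beta}\,\Delta w^{1+\beta} + t^\gamma\mu\,, \quad
  \partial_t \frac{v^2}{2} = \eta\div(w^\beta v\nabla v) - \mu
\end{equation}
in the sense of distributions, with data $v_0$, $w_0$, $v_0^2/2$.
\end{prop}

For $\gamma = 0$, the sum of the last two equations is the local conservation law
for the total energy. In what follows, statements about limit solutions are
understood outside a null set of times. We write $\langle x\rangle =
(1+|x|^2)^{1/2}$, and $L^2(m)$ is the space with norm
$\|\langle x\rangle^m v\|_{L^2}$. Our first result establishes the conjecture.

\begin{thm}\label{main1} {\em (Asymptotics in the conservative case)}\\
Let $\gamma = 0$, and let $(v,w)$ be a limit solution with data satisfying
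\eqref{data}. With $V, E$ as in \eqref{VE}, the following holds as $t \to \infty$.

\smallskip\noindent
a) $\|v(t)\|_{L^2} \to 0$ and $\|w(t) - \cB_E(t)\|_{L^1} \to 0$.

\smallskip\noindent
b) If $v_0 \in L^1(\R^d)$, then $\|v(t) - V\Psi_E(t)\|_{L^1} \to 0$.

\smallskip\noindent
c) If $v_0 \in L^2(m)$ for some $m > d/2$, then
$t^{d\delta/2}\|v(t) - V\Psi_E(t)\|_{L^2} \to 0$.
\end{thm}

\begin{rem}
In case c) with $V \neq 0$, the kinetic energy is equivalent to
$\frac12 V^2\|\Psi_E(1)\|_{L^2}^2\,t^{-d\delta}$. This gives the exact rate at
which $\int w \dd x$ approaches $E$.
\end{rem}

When $\gamma \ge d\delta$ the production term is no longer a perturbation, and the
size of the solution has to be determined together with its length scale. We set
\begin{equation}\label{KMR}
  K(t) = \frac12\int v(x,t)^2\dd x\,, \qquad M(t) = \int w(x,t)\dd x\,, \qquad
  R(t) = \bigl(t M(t)^\beta\bigr)^\delta\,.
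\end{equation}
The notation $F \asymp G$ means that $F/G$ stays between two positive constants
independent of time.

\begin{thm}\label{main2} {\em (Spreading laws)}\\
Let $\gamma > 0$, and let $(v,w)$ be a limit solution with data satisfying
\eqref{data}. Assume that $v_0 \in L^2(m)$ for all $m$, and that $V \neq 0$. Then
\begin{equation}\label{laws}
  M(t)^{1+d\beta\delta} \asymp 1 + \int_1^t s^{\gamma-d\delta-1}\dd s\,, \qquad
  K(t) \asymp R(t)^{-d}\,, \qquad \int |x|\,|v(x,t)|\dd x \asymp R(t)\,.
\end{equation}
There is $c > 0$ such that $w \ge cMR^{-d}$ for $|x| \le cR$ when $t$ is large. If
$\gamma < d\delta$, the conclusions of Theorem~\ref{main1} hold with
$E = \lim_{t\to\infty}M(t)$.
\end{thm}

For parallel flows depending on $d = 1$ or $2$ transverse variables, Kolmogorov's
model \cite{Ko} reads
\begin{equation}\label{Kolmo}
\begin{split}
  &\partial_s v = \nu_0\div\Bigl(\frac k\omega\nabla v\Bigr)\,, \qquad
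  \partial_s \omega = \nu_1\div\Bigl(\frac k\omega\nabla\omega\Bigr) - \alpha_1\omega^2\,,\\
  &\partial_s k = \nu_2\div\Bigl(\frac k\omega\nabla k\Bigr)
  + \nu_0\,\frac k\omega\,|\nabla v|^2 - \alpha_2\,\omega k\,,
\end{split}
\end{equation}
where $s$ is the physical time and all constants are positive. We consider the
solutions with spatially uniform frequency. After choosing the origin and the unit
of time, this means that $\omega = 1/(\alpha_1 s)$ for $s \ge 1$. If
$q := \alpha_2/\alpha_1 < 2$, the substitution $w = s^q k$, $t = s^{2-q}$ turns
\eqref{Kolmo} into \eqref{sys} with
\[
  \beta = 1\,, \qquad \gamma = \frac{q}{2-q}\,, \qquad
  \eta = \frac{\nu_0\alpha_1}{2-q}\,, \qquad \kappa = \frac{\nu_2\alpha_1}{2-q}\,.
\]
The condition $\gamma > d\delta$ becomes $q > d/(d{+}1)$, and \eqref{laws} gives the
following statement.

\begin{cor}\label{wake} {\em (Turbulent wakes)}\\
Assume that $d/(d{+}1) < \alpha_2/\alpha_1 < 2$, which includes Kolmogorov's value
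$11/7$. For data as in Theorem~\ref{main2}, all limit solutions of \eqref{Kolmo}
with uniform frequency satisfy
\[
  \int |x|\,|v|\dd x \,\asymp\, s^{1/(d+1)}\,, \qquad
  \int v^2\dd x \,\asymp\, \int k\dd x \,\asymp\, s^{-d/(d+1)}\,.
\]
\end{cor}

These are the widths $s^{1/2}$ and $s^{1/3}$ of plane and round wakes, which are
traditionally obtained by assuming self-similarity \cite[Chapter~4]{TL}. For the
plane wake, Grebenev \cite{Gr} studied similarity solutions and asymptotic behavior
in a closure based on the momentum and turbulent energy equations. The existence
theory for Kolmogorov's model in \cite{BM,MN} requires positive turbulent energy,
and the way a turbulent region invades a non-turbulent one is raised as an open
question in \cite{MN}. Corollary~\ref{wake} gives the rate of this spreading for
parallel flows. We know of no earlier proof of the wake laws for \eqref{Kolmo} with
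general data.

\begin{rem}
We do not prove uniqueness, and we make no claim about weak solutions that are not
limit solutions. For $\gamma \ge d\delta$ we obtain two-sided bounds, but not
convergence to a profile. Nonuniform frequencies in \eqref{Kolmo} are not treated,
nor is the variant of \eqref{sys} in \cite{Mi} where the two diffusivities involve
different powers of $w$.
\end{rem}

The proofs use energy estimates with a polynomial weight that expands at the
self-similar rate, a technique developed for uniformly elliptic coefficients in
\cite{GR,GJR}. As in \cite[Section~4.2]{GJR}, the expansion of the weight produces
damping when $m > d/2$, up to an error term of lower order. Here that term contains
the unbounded factor $w^\beta$. To absorb it, we insert in the energy a small
negative power of $1 + w/H$, where $H$ is a suitable threshold. Products of this kind
are familiar for reaction-diffusion and chemotaxis systems \cite{HY,Wi}. In our
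setting the production term then has a good sign, and the additional dissipation
controls the set where $w$ is large through a Sobolev inequality.

Section~\ref{sec2} collects estimates on the turbulent energy, and
Section~\ref{sec3} contains the weighted inequality and the resulting decay bound.
Theorems~\ref{main1} and \ref{main2} are proved in Sections~\ref{sec4} and
\ref{sec5}. The proof of Proposition~\ref{exist}, which relies only on
Sections~\ref{sec2} and \ref{ssec31}, is postponed to the Appendix.

\section{Estimates on the turbulent energy}\label{sec2}

In Sections~\ref{sec2} and \ref{sec3} we work with solutions of \eqref{reg}, and we
often drop the index $n$ from $w,\theta,a,f,\eps$. Spatial integrals are over $\R^d$
unless otherwise indicated, and $B_r$ is the ball of radius $r$ centered at the
origin.

Let $S_n(t)$ be the evolution operator, from time $1$ to time $t$, of the linear
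equation $\partial_t u = \eta\div(a_n\nabla u)$. It preserves positivity and
integrals, it is a contraction in every $L^p$, and $u = S_n\psi$ satisfies
\begin{equation}\label{energy}
  \frac12\|u(t)\|_{L^2}^2 + \eta\int_s^t\!\!\int a_n|\nabla u|^2
  \,=\, \frac12\|u(s)\|_{L^2}^2\,, \qquad 1 \le s \le t\,.
\end{equation}
We define $K_n, M_n, R_n$ as in \eqref{KMR}. Then $K_n$ is nonincreasing, and
\begin{equation}\label{Mn}
  M_n(t) \,=\, M_n(1) + \int_1^t\!\!\int f_n \,\le\, M_n(1) + t^\gamma K_n(1)
\end{equation}
is nondecreasing. We fix a number $b$ such that
\begin{equation}\label{bdef}
  0 \,<\, b \,\le\, \min\Bigl(\frac\beta2\,,\,\frac1{2d}\,,\,
  \frac{\eta\kappa}{8(\eta+\kappa)^2}\Bigr)\,.
\end{equation}
Given a threshold $H > 0$, we use the notation
\[
  X = (1 + w/H)^{-b}\,, \qquad \chi(\sigma) = \min\bigl(1,(\sigma-1)_+\bigr)\,.
\]
In this section, constants depend only on $d,\beta,\kappa,b$.

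\begin{lem}\label{sob}
If $\int w \le M$, and if $g \in H^1(\R^d)$ vanishes on $\{w \le H\}$, then
\[
  \int g^2 (w/H)^b \,\le\, C\,(M/H)^{2/d}\int|\nabla g|^2\,.
\]
\end{lem}

\begin{proof}
By H\"older's inequality, the left-hand side is at most $(M/H)^b\|g\|_{L^p}^2$ with
$p = 2/(1-b)$. The Gagliardo--Nirenberg inequality gives $\|g\|_{L^p}^2 \le
C\|\nabla g\|_{L^2}^{db}\|g\|_{L^2}^{2-db}$. Since $\{w > H\}$ has measure at most
$M/H$, the Faber--Krahn inequality gives $\|g\|_{L^2} \le
C(M/H)^{1/d}\|\nabla g\|_{L^2}$.
\end{proof}

The next estimates are of the type used for equations with integrable data
\cite{BG}.

\begin{lem}\label{wlem}
Let $T > 1$, $M = M_n(T)$ and $R = R_n(T)$. For all $H,\ell > 0$,
\begin{gather}
  \int_1^T\!\!\int \frac{aX|\nabla w|^2}{H+w} \le CM\,, \label{w1}\\
  \int_1^T\!\!\int_{w\ge2H} w^{1+\beta} \le CM(M/H)^{2/d}\,, \qquad
  \int_1^T\!\!\int w^{1+\beta} \le CMR^2\,, \label{w2}\\
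  \int_{|x|>2\ell} w(T) \le \int_{|x|>\ell} w(1) + \int_1^T\!\!\int_{|x|>\ell} f
  + \frac{CM}{\ell^2}\bigl(R^2 + T\eps^\beta\bigr)\,. \label{w3}
\end{gather}
\end{lem}

\begin{proof}
Multiply the equation for $w$ by $1 - X \in [0,1]$, whose primitive in $w$ lies
between $0$ and $w$. Integrating and using \eqref{Mn}, we get \eqref{w1}. The
function $g = \chi(w/H)\,w^{(1+\beta)/2}(w/H)^{-b/2}$ satisfies $|\nabla g|^2 \le
CaX|\nabla w|^2/(H+w)$, so Lemma~\ref{sob} gives the first bound in \eqref{w2}. The
second one follows by taking $H = MR^{-d}$, because then $TH^\beta = R^2$. Finally,
\[
  \div(a\nabla w) = \frac{1}{1+\beta}\,\Delta\bigl(\theta^{1+\beta} - \eps^{1+\beta}\bigr)\,,
  \qquad 0 \le \theta^{1+\beta} - \eps^{1+\beta} \le C\bigl(w^{1+\beta} + \eps^\beta w\bigr)\,.
\]
We obtain \eqref{w3} by testing the equation with a cut-off function equal to $0$ in
$B_\ell$ and to $1$ outside $B_{2\ell}$.
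\end{proof}

Lower bounds come from the comparison principle. Since $f \ge 0$, we have
$\theta \ge u$ for $t \ge s$, where $u$ solves
\begin{equation}\label{pme}
  \partial_t u = \kappa\div(u^\beta\nabla u)\,, \qquad u(s) = w(s)\,.
\end{equation}
The inequality of Aronson and Caffarelli \cite{AC} states that, for all
$x \in \R^d$, $r > 0$ and $t > s$,
\begin{equation}\label{AC}
  \int_{|y-x|<r} u(y,s)\dd y \,\le\, C\Bigl(r^{d+2/\beta}(t-s)^{-1/\beta}
  + (t-s)^{d/2}\,u(x,t)^{1+d\beta/2}\Bigr)\,.
\end{equation}

\begin{lem}\label{pos}
There is $c_0 > 0$ with the following property. Assume that
$\int_{|x-x_0|<r} w(s) \ge M > 0$, and let $\ell = ((t-s)M^\beta)^\delta$ with
$t > s$. If $r \le c_0\ell$, then $\theta(x,t) \ge c_0M\ell^{-d}$ for
$|x-x_0| \le c_0\ell$.
\end{lem}

\begin{proof}
Apply \eqref{AC} with radius $2c_0\ell$. The left-hand side is at least $M$, and the
first term on the right is $C(2c_0)^{d+2/\beta}M \le M/2$ if $c_0$ is small. Hence
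$u(x,t) \ge c\,(M(t-s)^{-d/2})^{2\delta} = cM\ell^{-d}$.
\end{proof}

\section{Weighted energy estimates for the velocity}\label{sec3}

We call a function $z \in C^1([1,\infty),\cS)$ \emph{admissible} if
$z\,\bigl(\partial_t z - \eta\div(a\nabla z)\bigr) \le 0$. For $\psi \in
C_c^\infty(\R^d)$, both $S_n\psi$ and $(S_n\psi)^2$ are admissible.

\subsection{The basic inequality}\label{ssec31}

Let $\zeta(x,t) > 0$ be a locally Lipschitz weight that grows at most polynomially
in $x$, together with its first derivatives. Let $H(t) > 0$ be locally Lipschitz,
and set
\[
  \Gamma = 2\,\frac{\partial_t\zeta}{\zeta} + b\,\frac{(H')_+}{H}\,, \qquad
  \cD = \int a\,\zeta^2\Bigl(|\nabla z|^2 + \frac{Xz^2|\nabla w|^2}{(H+w)^2}\Bigr)\,.
\]
The point of the next result is that large values of $a$ do not appear on the
right-hand side.

\begin{prop}\label{key}
There are constants $c_1 > 0$ and $C_1 \ge 1$, depending only on
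$d,\beta,\eta,\kappa,b$, with the following property. Assume that $z$ is admissible
and that, for some $r(t) > 0$,
\begin{equation}\label{keyhyp}
  |\nabla\zeta| \le \zeta/r\,, \qquad Hr^d \ge C_1M_n(t)\,, \qquad H \ge \eps
\end{equation}
on a time interval. Then, almost everywhere on that interval,
\begin{equation}\label{keyineq}
\begin{split}
  \ddt\int\zeta^2z^2(1+X) &+ c_1\cD + \frac{c_1}{r^2}\int_{w\ge2H}a\,\zeta^2z^2 \\
  &\le\, \int\Gamma\zeta^2z^2(1+X) + C_1\int_{w<2H}a\,z^2|\nabla\zeta|^2\,.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Let $A = \zeta\nabla z$, $Q = \zeta z\nabla w/(H+w)$ and $Y = z\nabla\zeta$. We have
\[
  \partial_wX = -\frac{bX}{H+w}\,, \qquad \partial_w^2X = \frac{b(b+1)X}{(H+w)^2}\,,
  \qquad 0 \le \partial_HX \le \frac{bX}{H}\,.
\]
In the time derivative of $\int\zeta^2z^2X$, the source $f$ contributes a
nonpositive term, which we discard. Integration by parts gives
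\begin{align*}
  \ddt\int\zeta^2z^2X \le \int\Gamma\zeta^2z^2X - \int aX\Bigl(&2\eta|A|^2
  + \kappa b(b+1)|Q|^2 - 2b(\eta+\kappa)A\cdot Q \\
  &+ 4\eta A\cdot Y - 2\kappa b\,Q\cdot Y\Bigr)\,.
\end{align*}
By \eqref{bdef}, $2b(\eta+\kappa)|A||Q| \le \frac\eta2|A|^2 + \frac{\kappa b}4|Q|^2$.
Moreover $4\eta|A||Y| \le \frac\eta2|A|^2 + 8\eta|Y|^2$ and $2\kappa b|Q||Y| \le
\frac{\kappa b}4|Q|^2 + 4\kappa b|Y|^2$. Without using \eqref{keyhyp}, we thus find
\begin{equation}\label{raw}
  \ddt\int\zeta^2z^2X + \int aX\Bigl(\eta|A|^2 + \frac{\kappa b}2|Q|^2\Bigr)
  \,\le\, \int\Gamma\zeta^2z^2X + C\int aX|Y|^2\,.
\end{equation}
We add to this the elementary inequality
\[
  \ddt\int\zeta^2z^2 + \eta\int a|A|^2 \,\le\, \int\Gamma\zeta^2z^2 + 4\eta\int a|Y|^2\,.
\]
With $I = r^{-2}\int_{w\ge2H}a\zeta^2z^2$ and $J = \int_{w<2H}a|Y|^2$, we have
$\int a|Y|^2 \le I + J$, so that
\begin{equation}\label{sum}
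  \ddt\int\zeta^2z^2(1+X) + c\,\cD \,\le\, \int\Gamma\zeta^2z^2(1+X) + C(I+J)\,.
\end{equation}

To estimate $I$, take $g = \zeta z\,\chi(w/H)\,w^{\beta/2}(w/H)^{-b/2}$. Then
$|\nabla g|^2 \le CaX(|A|^2+|Q|^2+|Y|^2)$. Since $\eps \le H$, we also have
$a\zeta^2z^2 \le Cg^2(w/H)^b$ where $w \ge 2H$. Lemma~\ref{sob} and \eqref{keyhyp}
give
\[
  I \,\le\, C\,C_1^{-2/d}\,(\cD + I + J)\,,
\]
with $C$ independent of $C_1$. If $C_1$ is large, $I$ is thus bounded by a small
multiple of $\cD + J$, and \eqref{keyineq} follows from \eqref{sum}.
\end{proof}

\begin{cor}\label{keycor}
Let $z$ be admissible, $1 \le s < T$, $M = M_n(T)$ and $R = R_n(T)$. Then
\begin{align}
  \int_s^T\!\!\int_{w\ge2H}az^2 &\le C(M/H)^{2/d}\|z(s)\|_{L^2}^2 &&
  \text{if } H \ge \eps\,, \label{z1}\\
  \int_s^T\!\!\int az^2 &\le CR^2\|z(s)\|_{L^2}^2 && \text{if } MR^{-d} \ge \eps\,.
  \label{z2}
\end{align}
For any $m > 0$ there is also a constant $C_{T,m}$, independent of $n$, such that
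\begin{equation}\label{z3}
  \sup_{1\le t\le T}\|z(t)\|_{L^2(m)}^2 + \int_1^T\!\!\int\langle x\rangle^{2m}a|\nabla z|^2
  \,\le\, C_{T,m}\|z(1)\|_{L^2(m)}^2\,.
\end{equation}
\end{cor}

\begin{proof}
For \eqref{z1}, take $\zeta = 1$ and $r^d = C_1M/H$. For \eqref{z2}, choose
$H = MR^{-d}$ in \eqref{z1}, and note that $a \le CR^2/T$ where $w < 2H$. For
\eqref{z3}, take $\zeta = \langle x\rangle^m$, $r = 1/m$ and a large constant $H$, and
apply Gr\"onwall's lemma.
\end{proof}

\subsection{Decay at the self-similar rate}\label{ssec32}

In this subsection $R$ denotes any positive, locally Lipschitz function on
$[1,\infty)$, and $h = (R^2/t)^{1/\beta}$. We say that $R$ is a \emph{length scale}
for the sequence \eqref{reg} if there are $N, t_0 \ge 1$ such that
$\delta \le tR'/R \le N$ almost everywhere and, for each $T > t_0$ and all
sufficiently large $n$,
\begin{equation}\label{scale}
  M_n(t) \le NhR^d\,, \qquad \theta_n(x,t) \ge h/N \quad\text{for } |x| \le R/N\,,
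  \qquad t \in [t_0,T]\,.
\end{equation}

\begin{prop}\label{decay}
Let $R$ be a length scale, $p \ge 0$ and $m > d/2 + p$. There is a constant $C$ such
that, for each $T > 1$, all sufficiently large $n$, and all admissible $z$,
\begin{equation}\label{decayest}
  \sup_{1\le t\le T}R^{d+2p}\int\langle x/R\rangle^{2m}z^2 \,\le\,
  C\Bigl(\|z(1)\|_{L^2(m)}^2 + \sup_{1\le t\le T}R^{2p}\|z\|_{L^1}^2\Bigr)\,.
\end{equation}
\end{prop}

\begin{proof}
The times $t \le t_0$ are covered by \eqref{z3}, so let $t \in [t_0,T]$. We choose
$b$ and $\rho \in (0,1/2)$ so small that
\[
  2\nu \,:=\, \frac{2m}{1+N^2\rho^2} - d - 2p - \frac{2b}\beta \,>\, 0\,.
\]
We apply Proposition~\ref{key} with
\[
  \zeta = \langle x/(\rho R)\rangle^m\,, \qquad r = \rho R/m\,, \qquad
  H = C_1N(m/\rho)^d\,h\,.
\]
Conditions \eqref{keyhyp} hold for large $n$, and $(H')_+/H \le (2/\beta)R'/R$. The
energy $\cE = R^{d+2p}\int\zeta^2z^2(1+X)$ therefore satisfies
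\[
  \cE' + c_1R^{d+2p}\,\cD \,\le\, R^{d+2p}\int(U_1+U_2)\,\zeta^2z^2(1+X)\,,
\]
where
\[
  U_1 = \frac{R'}R\Bigl(d + 2p + \frac{2b}\beta - \frac{2m|x|^2}{\rho^2R^2+|x|^2}\Bigr)\,,
  \qquad U_2 = \frac{C_1m^2\,a\,\1_{w<2H}}{\rho^2R^2+|x|^2}\,.
\]
As $h^\beta = R^2/t$, we have $U_1 + U_2 \le C/t$ everywhere. We can also fix
$L \ge 1$ large and $\sigma \le 1/N$ small so that $U_2 \le \nu\delta/t$ outside the
set
\[
  \Omega(t) \,=\, \bigl\{x \,:\, |x| \le LR\,,\ \theta(x,t) \ge \sigma h\bigr\}\,.
\]
By \eqref{scale}, this set contains $B_{R/N}$, so $U_1 \le -2\nu\delta/t$ outside
it. Since $\zeta \le C$ on $\Omega(t)$, we obtain
\begin{equation}\label{Eineq}
  \cE' + c_1R^{d+2p}\,\cD + \frac{\nu\delta}t\,\cE \,\le\,
  \frac Ct\,R^{d+2p}\int_{\Omega(t)}z^2\,.
\end{equation}

The function $g = z\,\chi(2\theta/(\sigma h))$ coincides with $z$ on $\Omega(t)$. On
its support we have $a \ge ch^\beta$. Where the cut-off is not constant we have
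$w \le h \le H$, so that $X/(H+w)^2 \ge ch^{-2}$. It follows that
$\|\nabla g\|_{L^2}^2 \le Ch^{-\beta}\cD = CtR^{-2}\cD$. By Nash's inequality
\cite{Na}, for any $\lambda > 0$,
\[
  \int_{\Omega(t)}z^2 \,\le\, \lambda R^2\|\nabla g\|_{L^2}^2
  + C_\lambda R^{-d}\|g\|_{L^1}^2 \,\le\, C\lambda t\,\cD + C_\lambda R^{-d}\|z\|_{L^1}^2\,.
\]
For small $\lambda$, inequality \eqref{Eineq} becomes $t\cE' + \nu\delta\cE \le
CR^{2p}\|z\|_{L^1}^2$, and \eqref{decayest} follows by integration.
\end{proof}

\section{Convergence to the self-similar profiles}\label{sec4}

From now on $(v,w)$ is a limit solution. We show in the Appendix that, after
extracting a subsequence, there is a set $\cT \subset (1,\infty)$ of full measure
such that, for $t \in \cT$,
\begin{gather}
  v_n(t) \to v(t) \text{ in } L^2(\R^d)\,, \qquad w_n(t) \to w(t) \text{ in } L^1(\R^d)\,,
  \label{conv}\\
  M(t) + t^\gamma K(t) \,=\, M_0 + \frac12\|v_0\|_{L^2}^2
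  + \gamma\int_1^t s^{\gamma-1}K(s)\dd s\,. \label{balance}
\end{gather}
In this section $\gamma \ge 0$ is arbitrary, but we assume that the nondecreasing
function $M$ is bounded. We denote its limit by $E$, and we write $\cB = \cB_E$,
$\Psi = \Psi_E$. We shall prove assertions a), b), c) of Theorem~\ref{main1} in that
situation. When $\gamma = 0$, identity \eqref{balance} shows that $M$ is bounded,
and that $E$ is given by \eqref{VE} as soon as $K(t) \to 0$. Theorem~\ref{main1} will
therefore follow.

\subsection{The turbulent energy}

\begin{lem}\label{wconv}
For each $\lambda > 0$ there is $t_\lambda > 1$ such that, for any $T$ and all
sufficiently large $n$,
\[
  \theta_n(t) \ge \cB(t) - \lambda t^{-d\delta}\,, \qquad
  \|w_n(t) - \cB(t)\|_{L^1} \le C\lambda\,, \qquad t_\lambda \le t \le T\,.
\]
\end{lem}

\begin{proof}
Take $s \in \cT$ so large that $\|\cB_{M(s)}(1) - \cB(1)\|_{L^\infty} \le \lambda/3$.
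Let $u$ and $u_n$ be the solutions of the porous medium equation \eqref{pme} with
data $w(s)$ and $w_n(s)$. By \cite[Theorem~18.1]{Va},
\[
  t^{d\delta}\|u(t) - \cB_{M(s)}(t)\|_{L^\infty} \longrightarrow 0
  \qquad\text{as } t \to \infty\,.
\]
By the $L^1$ contraction property, $u_n \to u$ in $L^1$, uniformly in time. These
functions are uniformly bounded and uniformly H\"older continuous for $t \ge s+1$
\cite{Va}, so the convergence is uniform on $\R^d\times[s+1,T]$. As
$\theta_n \ge u_n$, the first estimate follows. For the second one, we write
\[
  \|w_n(t) - \cB(t)\|_{L^1} \,=\, M_n(t) - E + 2\int\bigl(\cB(t) - w_n(t)\bigr)_+\,,
\]
and we note that $\limsup_n M_n(T) \le E$ and that the support of $\cB(t)$ has
measure $Ct^{d\delta}$.
\end{proof}

Lemma~\ref{wconv} shows that $\|w(t) - \cB(t)\|_{L^1} \to 0$, and that $t^\delta$ is
a length scale.

\subsection{A uniqueness result for the limiting equation}

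Let $\Pi = \{(x,t) : 0 < t < 2,\ |x| < \ell_Et^\delta\}$. In $\Pi$ we have
$\eta\cB^\beta\nabla\Psi = -\delta x\Psi/t$, and $\Psi$ vanishes at the lateral
boundary like a positive power of the distance. It follows that $\Psi$ satisfies
the assumptions of the next lemma.

\begin{lem}\label{liouville}
Let $u : (0,2) \to L^2(\R^d)$ be weakly continuous. Assume that, for some
$m > d/2$,
\begin{equation}\label{ubound}
  \int u(t) = 1\,, \qquad \int\langle x/t^\delta\rangle^{2m}u(t)^2 \le Ct^{-d\delta}\,.
\end{equation}
Assume also that $\cB^{\beta/2}\nabla u \in L^2(\Pi\cap\{t>s\})$ for all $s > 0$, and
that $\partial_tu = \eta\div(\1_\Pi\,\cB^\beta\nabla u)$ in $\R^d\times(0,2)$. Then
$u = \Psi$.
\end{lem}

\begin{proof}
Given $r > 0$, the restriction of $u(t)$ to $\{|x| > r\}$ is independent of time as
long as $\ell_Et^\delta < r$. By \eqref{ubound} it tends to zero as $t \to 0$. Hence
$u(t)$ is supported in the ball $|x| \le \ell_Et^\delta$, and polynomials can be used
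as test functions. For any polynomial $\varphi$,
\[
  \ddt\int u\varphi \,=\, -\eta\int_{\cB>0}\cB^\beta\nabla u\cdot\nabla\varphi
  \,=\, \frac{\eta\beta\delta}{2\kappa t}\int u\,\Bigl(\ell_E^2t^{2\delta}\Delta\varphi
  - |x|^2\Delta\varphi - 2x\cdot\nabla\varphi\Bigr)\,.
\]
To justify the integration by parts, replace $\cB^\beta$ by $(\cB^\beta-\lambda)_+$
and let $\lambda \to 0$. The same identity holds for $\Psi$.

We claim that $u - \Psi$ is orthogonal to all polynomials of degree at most $k$.
This is true for $k = 0$. Assume it is true for $k - 1$. The homogeneous polynomials
of degree $k$ are spanned by the products $\varphi = |x|^{2i}Y$, where $Y$ is harmonic
and homogeneous of degree $l = k - 2i$. They satisfy
\[
  |x|^2\Delta\varphi + 2x\cdot\nabla\varphi \,=\, \bigl(2i(2i+2l+d-2) + 2k\bigr)\varphi\,.
\]
The moment $F(t) = \int(u-\Psi)\varphi$ thus solves $tF' = -\Lambda F$ with
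$\Lambda > 0$. As $|F(t)| \le Ct^{k\delta}$, it vanishes identically. This proves the
claim, and $u = \Psi$ by the Weierstrass theorem.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main1}}

We first show that, for any $\psi \in C_c^\infty(\R^d)$, the difference
$\Delta_n(t) = S_n(t)\psi - (\int\psi)\Psi(t)$ satisfies
\begin{equation}\label{lin}
  \lim_{t\to\infty}\,\limsup_{n\to\infty}\,\Bigl(\|\Delta_n(t)\|_{L^1}
  + t^{d\delta/2}\|\Delta_n(t)\|_{L^2}\Bigr) \,=\, 0\,.
\end{equation}
By linearity we may assume that $\psi \ge 0$ and $\int\psi = 1$. If \eqref{lin} fails,
there are $t_j \to \infty$ and indices $n_j$ along which the expression in
parentheses stays away from zero, and each $n_j$ can be taken as large as we wish.
We choose it so that, with $T = 2t_j$, Proposition~\ref{decay} applies for $p = 0$
and $p = d$ with $m = 2d$, and Lemma~\ref{wconv} applies for
$\lambda = 1,\frac12,\dots,\frac1j$. We also require that $M_{n_j}(2t_j) \le E+1$ and
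$\eps_{n_j}t_j^{d\delta} \le 1/j$. For $1/t_j \le t \le 2$, set
\[
  u_j(x,t) = t_j^{d\delta}\bigl(S_{n_j}(t_jt)\psi\bigr)(t_j^\delta x)\,, \qquad
  \Theta_j(x,t) = t_j^{d\delta}\,\theta_{n_j}(t_j^\delta x,t_jt)\,.
\]
Then $\partial_tu_j = \eta\div(\Theta_j^\beta\nabla u_j)$. We apply \eqref{decayest}
to $S_{n_j}\psi$ with $p = 0$, and then to its square with $p = d$. This shows that
$u_j$ satisfies \eqref{ubound} and $\int u_j^4 \le Ct^{-3d\delta}$, uniformly in $j$.

Let $I$ be a compact subinterval of $(0,2]$. By Lemma~\ref{wconv}, we have
$\Theta_j \ge \cB - o(1)$ uniformly on $\R^d\times I$, and $\Theta_j \to \cB$ in
$L^1_\loc$. By \eqref{w2}, $\Theta_j$ is bounded in $L^{1+\beta}_\loc$. Hence
$\Theta_j^{\beta/2} \to \cB^{\beta/2}$ in $L^2_\loc$. On the other hand,
$G_j = \Theta_j^{\beta/2}\nabla u_j$ is bounded in $L^2(\R^d\times I)$ by
\eqref{energy}. The flux $\Theta_j^{\beta/2}G_j$ is therefore bounded in $L^r_\loc$
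for some $r > 1$, and $u_j$ is weakly equicontinuous in time. Along a subsequence,
$u_j(t) \rightharpoonup u(t)$ in $L^2$ for every $t \in (0,2)$, $G_j \rightharpoonup
G$, and
\[
  \partial_tu \,=\, \eta\div\bigl(\cB^{\beta/2}G\bigr)\,.
\]
The limit $u$ satisfies \eqref{ubound}. The lower bound on $\Theta_j$ shows that
$\nabla u_j$ is bounded in $L^2_\loc(\Pi)$, so $G = \cB^{\beta/2}\nabla u$ in $\Pi$.
By Lemma~\ref{liouville}, $u = \Psi$.

It remains to obtain strong convergence at time $t = 1$. By the
Aubin--Lions--Simon theorem \cite[Corollary~4]{Si}, $u_j \to \Psi$ in
$L^2_\loc(\Pi)$. Since $u_j$ and $\Psi$ are probability densities, we have
$\|u_j-\Psi\|_{L^1} = 2\int(\Psi-u_j)_+$, and dominated convergence gives
$u_j \to \Psi$ in $L^1(\R^d\times I)$. The $L^4$ bound then gives convergence in
$L^2(\R^d\times I)$. As $\|u_j(t)\|_{L^2}$ is nonincreasing,
\[
  \limsup_{j\to\infty}\|u_j(1)\|_{L^2}^2 \,\le\, \frac1{1-s}\int_s^1\|\Psi(t)\|_{L^2}^2\dd t\,,
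  \qquad 0 < s < 1\,.
\]
Letting $s \to 1$ and using the weak convergence, we see that $u_j(1) \to \Psi(1)$ in
$L^2$, hence also in $L^1$ by \eqref{ubound}. This contradicts the choice of
$(t_j,n_j)$ and proves \eqref{lin}.

We now write $v_n = S_n\psi + S_n(v_n(1) - \psi)$. We estimate the second term by the
contraction property in $L^2$ or $L^1$, or by Proposition~\ref{decay} with $p = 0$.
Letting $n \to \infty$, and then $t \to \infty$ in $\cT$, we find
\begin{gather*}
  \limsup\|v(t)\|_{L^2} \le \|v_0-\psi\|_{L^2}\,, \qquad
  \limsup\|v(t)-V\Psi(t)\|_{L^1} \le 2\|v_0-\psi\|_{L^1}\,, \\
  \limsup\, t^{d\delta/2}\|v(t)-V\Psi(t)\|_{L^2} \le C\|v_0-\psi\|_{L^2(m)}\,,
\end{gather*}
under the assumptions of a), b), c) respectively. Since $\psi \in C_c^\infty(\R^d)$
is arbitrary, the proof is complete. \hfill$\Box$

\section{The spreading laws}\label{sec5}

We now make the assumptions of Theorem~\ref{main2}. Constants may depend on the
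solution, $R$ is again defined by \eqref{KMR}, and $K, M, R$ are evaluated at times
in $\cT$. Since $K$ is nonincreasing, \eqref{balance} implies
\begin{equation}\label{MK}
  s^\gamma\bigl(K(s)-K(t)\bigr) \,\le\, M(t) - M(s) \,\le\, t^\gamma K(s)\,, \qquad s < t\,.
\end{equation}
The main step is to show that $t^\gamma K/M$ is bounded. This rules out sudden
bursts of production, and makes $R$ comparable to a length scale.

\subsection{Confinement}

\begin{lem}\label{conf}
Let $2m\delta > \gamma+1$. There are $c, C > 0$ with the following property. Let
$s \in \cT$ and $Z \ge 1$ be such that $t^\gamma K(t) \le ZM(s)$ for all $t \in \cT$
with $t \le s$. Set $\varrho(t) = (t/s)^\delta R(s)$. Then
\begin{equation}\label{conf1}
  \int|x|^{2m}v(s)^2 \,\le\, CR(s)^{2m}Zs^{-\gamma}M(s)\,,
\end{equation}
and, for all sufficiently large $n$,
\begin{equation}\label{conf2}
  a_n(x,t) \,\ge\, c\,\varrho(t)^2/t \qquad\text{if}\quad |x| \le c\varrho(t)
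  \quad\text{and}\quad t \ge CZ^{1/(2m\delta)}s\,.
\end{equation}
\end{lem}

\begin{proof}
For large $n$, we apply Proposition~\ref{key} on $[1,s]$ with $z = v_n$,
$\zeta^2 = (\varrho^2+|x|^2)^m$, $r = \varrho/m$ and $H = 2C_1M(s)r^{-d}$. The threshold
is decreasing, and $H^\beta = C\varrho^2/t$. By Young's inequality,
$\cE = \int\zeta^2v_n^2(1+X)$ satisfies
\[
  \cE' + c_1\cD \,\le\, \frac Ct\int\varrho^2(\varrho^2+|x|^2)^{m-1}v_n^2
  \,\le\, \frac{\cE}t + \frac Ct\,\varrho^{2m}K_n\,.
\]
Dividing by $t$ and integrating, we get
\[
  \cE(s) + c_1\int_1^s\cD\dd t \,\le\, s\,\cE(1) + Cs\int_1^st^{-2}\varrho^{2m}K_n\dd t\,.
\]
As $\varrho(1) \ge M_0^{\beta\delta}$, we have $\cE(1) \le C\varrho(1)^{2m} =
Cs^{-2m\delta}R(s)^{2m}$. We use the assumption on $K$, and the inequalities
$2m\delta > \gamma+1$ and $ZM(s) \ge M_0$, to deduce
\begin{equation}\label{conf3}
  \limsup_{n\to\infty}\Bigl(\int|x|^{2m}v_n(s)^2 + \int_1^s\!\!\int|x|^{2m}\mu_n\Bigr)
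  \,\le\, CR(s)^{2m}Zs^{-\gamma}M(s)\,.
\end{equation}
This contains \eqref{conf1}. Next, \eqref{conf3} and \eqref{w3} with $\ell = 2LR(s)$
give
\[
  \int_{|x|>4LR(s)}w(s) \,\le\, \int_{|x|>2LR(s)}w_0 + C\bigl(ZL^{-2m} + L^{-2}\bigr)M(s)\,.
\]
If $L = L_0Z^{1/(2m)}$ with a large constant $L_0$, the right-hand side is at most
$M(s)/4$. For large $n$, the integral of $w_n(s)$ over $B_{4LR(s)}$ is then at least
$M(s)/2$. We apply Lemma~\ref{pos}, in which the length $\ell$ is comparable to
$\varrho(t)$ when $t \ge 2s$. Its hypothesis holds when $(t/s)^\delta \ge CL$, and its
conclusion is \eqref{conf2}.
\end{proof}

\subsection{The ratio of the two energies}

\begin{prop}\label{ratio}
The function $t^\gamma K(t)/M(t)$ is bounded on $\cT$.
\end{prop}

\begin{proof}
This function is at most $Ct^\gamma$. If it is unbounded, there is a sequence of
times $T \in \cT$ such that
\[
  Z := \sup_{t\le T}\frac{t^\gamma K(t)}{M(t)} \longrightarrow \infty\,, \qquad
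  ZM(T) \le 2T^\gamma K_*\,, \quad\text{where } K_* = K(T)\,.
\]
We shall see that the velocity hardly changes during a long period before $T$,
although the viscosity is large enough to flatten it. Below, $o(1)$ refers to the
limit along this sequence, and $n$ is taken large depending on $T$.

Fix $\sigma > 0$, and then $m$, such that
\[
  \sigma\bigl(\gamma + 2\delta(1+\beta\gamma)\bigr) < 1\,, \qquad m\delta\sigma > 1\,,
  \qquad 2m\delta > \gamma+1\,.
\]
Since $Z \le CT^\gamma$ and $\sigma\gamma < 1$, we can choose $s \in \cT$ with
$\lambda := T/s \in [Z^\sigma,2Z^\sigma]$. The inequalities $s^\gamma K_* \le
s^\gamma K(s) \le ZM(s)$ show that $M(T) \le 2\lambda^\gamma M(s)$, so
$R(T)/R(s) \le C\lambda^{\delta(1+\beta\gamma)}$. If we set $\xi = \lambda^\gamma/Z$, the
choice of $\sigma$ gives
\begin{equation}\label{xi}
  \xi \,\le\, \xi\,R(T)^2/R(s)^2 \,=\, o(1)\,.
\end{equation}
By \eqref{MK}, $K(s) - K_* \le s^{-\gamma}M(T) \le 2\xi K_*$. Consequently
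\begin{equation}\label{smalldiss}
  \int_s^T\!\!\int\mu_n \le 3\xi K_*\,, \qquad K_n \le 2K_* \quad\text{on } [s,T]\,.
\end{equation}

Lemma~\ref{conf} applies at time $s$. With $\ell = \lambda^{\delta/2}R(s)$, estimate
\eqref{conf1} gives
\[
  \int_{|x|>\ell}v(s)^2 \,\le\, C\lambda^{\gamma-m\delta}K_* \,=\, o(K_*)\,.
\]
Let $\varphi$ be a cut-off function equal to $1$ in $B_\ell$, supported in $B_{2\ell}$,
with $|\nabla\varphi| \le C/\ell$. Then $\int\varphi v_n(s)^2 \ge \frac32K_*$, and
\[
  \ddt\int\varphi v_n^2 \,=\, -2\int\varphi\mu_n - 2\eta\int a_nv_n\nabla v_n\cdot\nabla\varphi\,.
\]
By \eqref{smalldiss}, \eqref{z2} and the Cauchy--Schwarz inequality, the variation of
$\int\varphi v_n^2$ on $[s,T]$ is at most $C(\xi + \xi^{1/2}R(T)/\ell)K_*$. This is
$o(K_*)$ by \eqref{xi}. Hence
\begin{equation}\label{frozen}
  \int_{B_{2\ell}}v_n(t)^2 \,\ge\, K_*\,, \qquad s \le t \le T\,.
\end{equation}

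On the other hand, since $\sigma > 1/(2m\delta)$, estimate \eqref{conf2} is valid for
$t \in [T/2,T]$. It gives $a_n \ge cr^2/T$ in the ball $B_r$, where
$r = c\lambda^\delta R(s) > 2\ell$. By \eqref{smalldiss}, there is $t \in [T/2,T]$ such
that $r^2\int_{B_r}|\nabla v_n(t)|^2 \le C\xi K_*$. Poincar\'e's inequality in $B_r$
yields
\[
  \int_{B_{2\ell}}v_n(t)^2 \,\le\, Cr^2\int_{B_r}|\nabla v_n(t)|^2
  + C(\ell/r)^d\int_{B_r}v_n(t)^2 \,\le\, C\bigl(\xi + \lambda^{-d\delta/2}\bigr)K_*\,,
\]
which contradicts \eqref{frozen}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main2}}

Proposition~\ref{ratio} and \eqref{MK} show that $M(t) \le C(t/s)^\gamma M(s)$ for
$s < t$. The average $\bar M(t) = t^{-1}\int_t^{2t}M(s)\dd s$ is therefore comparable
to $M$, and satisfies $0 \le t\bar M' \le C\bar M$. We claim that
$\bar R = (t\bar M^\beta)^\delta$ is a length scale. Choose times
$s_i \in \cT\cap[2^i,2^{i+1}]$, $i \ge 0$. The first condition in \eqref{scale}
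follows from $M_n(t) \le M_n(s_i)$, where $t \le s_i \le 4t$. The second one follows
from \eqref{conf2}, in which $Z$ is now a fixed constant, if we take $s = s_i$ with
$t/s_i$ between two large constants. Only finitely many $s_i$ are needed for
$t \le T$, which proves the claim.

Proposition~\ref{decay} with $p = 0$ now gives, for $t \in \cT$ and $m = d+1$,
\[
  \int\langle x/R\rangle^{2m}v^2 \,\le\, CR^{-d}\,.
\]
In particular $K \le CR^{-d}$ and $\int|x||v| \le CR$. For any $L > 0$ we deduce
\[
  |V| \,\le\, C(LR)^{d/2}K^{1/2} + \frac1{LR}\int|x||v|\,.
\]
Taking $L$ large we get $K \ge cR^{-d}$, and taking $L$ small we get
$\int|x||v| \ge cR$.

Finally, let $F(t)$ be the right-hand side of \eqref{balance}. By
Proposition~\ref{ratio} we have $F \asymp M$, so that
\[
  F'(t) \,=\, \gamma t^{\gamma-1}K(t) \,\asymp\, t^{\gamma-d\delta-1}F(t)^{-d\beta\delta}
\]
almost everywhere. Integrating, we obtain the first relation in \eqref{laws}. The
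lower bound on $w$ follows from \eqref{scale} and \eqref{conv}. If
$\gamma < d\delta$, then $M$ is bounded and Section~\ref{sec4} applies. \hfill$\Box$

\section{Appendix}\label{sec6}

We prove Proposition~\ref{exist}, together with \eqref{conv} and \eqref{balance}.

\subsection{Construction of the approximations}

Take for $j_n$ a smooth density supported in $\{|x| \le \eps_n\}\times
[\eps_n/2,\eps_n]$. A solution on $[1,T]$ then determines the source $f_n \ge 0$ on
$[1,T+\eps_n/2]$, as a smooth function of time with values in $\cS$. With this
source, the equation for $w_n$ is a scalar quasilinear equation. The maximum
principle gives $0 \le w_n \le C$, so it is uniformly parabolic, and it has a smooth
solution with bounded derivatives \cite[Chapter~V]{LSU}. We next solve the linear
equation for $v_n$. Both equations can now be viewed as linear ones with smooth
coefficients whose derivatives are bounded, so that $v_n$ and $w_n$ take values in
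$\cS$. Proceeding by steps of length $\eps_n/2$, we obtain a global solution of
\eqref{reg}.

\subsection{Passage to the limit}

We consider any sequence of solutions of \eqref{reg} on a fixed interval $[1,T]$,
and we extract subsequences without relabeling. A diagonal argument then covers all
$T$.

\smallskip\noindent{\bf Step 1.} ({\em Tightness})
Write $v_n = S_n\psi + S_n(v_n(1)-\psi)$, where $\psi \in C_c^\infty$ is close to $v_0$
in $L^2$. The first term is bounded and satisfies \eqref{z3}. The second one and its
dissipation are small by \eqref{energy}. Hence $v_n^2$ is equi-integrable, and both
$v_n^2$ and $\mu_n$ are tight on $\R^d\times[1,T]$. By \eqref{w3}, so is $w_n$. We may
assume that $v_n \rightharpoonup v$ in $L^2$, $v_n^2 \rightharpoonup \overline{v^2}$ in
$L^1$, and $\mu_n \rightharpoonup \mu$ as measures.

\smallskip\noindent{\bf Step 2.} ({\em Compactness of $w_n$})
Let $F$ be smooth, with $F(0) = 0$ and $F'$ compactly supported in $(0,\infty)$. By
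\eqref{w1}, $\nabla F(w_n)$ is bounded in $L^2$, and
\[
  \partial_tF(w_n) = \kappa\div\bigl(a_n\nabla F(w_n)\bigr)
  - \kappa F''(w_n)\,a_n|\nabla w_n|^2 + F'(w_n)f_n
\]
is bounded in $L^2_tH^{-1}_x + L^1$. By \cite[Corollary~4]{Si}, $F(w_n)$ is relatively
compact in $L^2_\loc$. Letting $F$ approach the identity, and using \eqref{w2} and
Step~1, we obtain $w_n \to w$ in $L^1$, in $L^{1+\beta}_\loc$, and almost everywhere.
We may also assume that $w_n(s) \to w(s)$ in $L^1$ for almost every $s$.

\smallskip\noindent{\bf Step 3.} ({\em The turbulent region})
Let $P$ be the open set of points near which $\theta_n$ is bounded from below by a
positive constant, for all large $n$. Suppose that $w_n(s) \to w(s)$ in $L^1$, and
that $x_0$ is a Lebesgue point of $w(s)$ with $w(x_0,s) > 0$. Given $t > s$,
Lemma~\ref{pos} applies with $M = cr^d$ for small $r$, because $d\beta\delta < 1$. Thus
$(x_0,t) \in P$ for all $t > s$. By Fubini's theorem, $w = 0$ almost everywhere outside
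$P$. Inside $P$, the gradient $\nabla v_n$ is bounded in $L^2_\loc$ and the flux
$a_n\nabla v_n$ is bounded in $L^1_\loc$. Hence $v_n \to v$ in $L^2_\loc(P)$ by
\cite{Si}.

\smallskip\noindent{\bf Step 4.} ({\em The non-turbulent region})
The computation leading to \eqref{raw} remains valid for $z = v_n - c$ with
$c \in \R$, a time-independent weight $\zeta \in C_c^\infty(\R^d)$, and any constant
$H > 0$. For $t \le T$ it gives
\begin{equation}\label{cold}
  \int\zeta^2(v_n(t)-c)^2X \,\le\, \int\zeta^2(v_n(1)-c)^2
  + C\int_1^T\!\!\int a_nX(v_n-c)^2|\nabla\zeta|^2\,.
\end{equation}
Given $L \ge 1$, the set $\{w_n \ge 2L\}$ contributes $O(L^{-2/d})$ to the last
integral, by \eqref{z1} and \eqref{w2}. Elsewhere $a_nX \le C(L^{\beta-b}H^b +
\eps_n^\beta)$. So the last term vanishes if we let $n \to \infty$, then $H \to 0$, then
$L \to \infty$. For fixed $H$, we have $X \to 1$ almost everywhere on $\{w = 0\}$ as
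$n \to \infty$. We integrate \eqref{cold} over an arbitrary time interval and pass to
the limit. Since $\zeta$ is arbitrary, we get
\[
  \overline{v^2} - 2cv + c^2 \,\le\, (v_0-c)^2 \qquad\text{almost everywhere on } \{w = 0\}\,,
\]
simultaneously for all rational $c$. Letting $c \to v_0(x)$, we find
$(\overline{v^2} - v^2) + (v-v_0)^2 \le 0$ there, and both terms vanish because they are
nonnegative. With Step~3, this shows that $\overline{v^2} = v^2$ almost everywhere, so
$v_n \to v$ in $L^2(\R^d\times(1,T))$. Property \eqref{conv} follows along a
subsequence.

\smallskip\noindent{\bf Step 5.} ({\em The limiting equations})
By the previous steps, \eqref{w2} and \eqref{z1}, we have $a_n^{1/2} \to w^{\beta/2}$
and $a_n^{1/2}v_n \to w^{\beta/2}v$ in $L^2_\loc(\R^d\times[1,T])$. The sequence
$a_n^{1/2}\nabla v_n$ converges weakly in $L^2$ to some $G$, which equals
$w^{\beta/2}\nabla v$ in $P$. Moreover $\mu \ge \eta|G|^2$ and $f_n \rightharpoonup
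t^\gamma\mu$. We can thus pass to the limit in \eqref{reg} and in the identity
$\partial_tv_n^2/2 = \eta\div(a_nv_n\nabla v_n) - \mu_n$, which gives \eqref{weak}. The
first equation implies that $v(t) \rightharpoonup v_0$ as $t \to 1$. By lower
semicontinuity of the $L^2$ norm, $\mu$ does not charge $\{t = 1\}$.

Finally, let
\[
  \Phi_n(t) \,=\, \int_1^t\!\!\int s^\gamma\mu_n \,=\, K_n(1) - t^\gamma K_n(t)
  + \gamma\int_1^ts^{\gamma-1}K_n(s)\dd s\,.
\]
By the definition of $f_n$, we have $\Phi_n(t-\eps_n) \le M_n(t) - M_n(1) \le
\Phi_n(t)$. The functions $\Phi_n$ are nondecreasing and converge almost everywhere.
Passing to the limit at continuity points of their limit, we obtain
\eqref{balance}. \hfill$\Box$

\end{document}
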